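\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\TQFT}{TQFT}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Up}{\mathbb{U}_p}

\title{Pro-$p$ field theories via counting homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Bassat and Gropper classified $(1+1)$-dimensional pro-$p$ topological quantum field theories by Frobenius algebras with a suitable action of $p$-adic units. We give a short proof of their theorem. A connected pro-$p$ cobordism is determined by counting its homomorphisms to finite $p$-groups, and a character sum computes these counts. This gives a complete invariant of cobordisms, from which all the required relations can be read off. The field theory attached to an algebra is then given by a closed formula.
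\end{abstract}

\section{Introduction}

A topological quantum field theory (TQFT) in the sense of Atiyah \cite{Atiyah} turns the gluing of cobordisms into the composition of linear maps. In dimension two, oriented theories correspond to commutative Frobenius algebras \cite{Abrams,Kock}. Turaev and Turner \cite{TT} found the additional structure that accounts for unoriented surfaces.

Kim's arithmetic Chern--Simons theory \cite{Kim} suggests that Galois groups can take the place of fundamental groups in such theories. Ben-Bassat and Gropper \cite{BG} built a cobordism category $\Cob_p^2$ on this idea. Its circles are copies of $\Zp$, and its surfaces are pro-$p$ Poincar\'e duality pairs of dimension two. Among the closed surfaces are the maximal pro-$p$ Galois groups of $p$-adic fields containing $\mu_p$. A circle can be reparametrized by any element of $\Up=1+p\Zp$, so this group acts on the Frobenius algebra of a theory. Their main result says which algebras and actions occur.

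\begin{Thm}[{\cite[Theorems 1.1 and 3.24]{BG}}]\label{Thm:Intro}
Let $p$ be an odd prime and $R$ a commutative ring. The groupoid of mod $p$ orientation compatible $(1+1)$-dimensional pro-$p$ TQFTs over $R$ is equivalent to the groupoid of $\Up$-extended Frobenius algebras over $R$. In particular, their isomorphism classes are in bijection.
\end{Thm}

The proof in \cite{BG}, the only one known to us, finds a presentation of $\Cob_p^2$. It controls composition through Wilkes's gluing theorem \cite{WilkesRel}, Gropper's study of splittings \cite{Gropper}, and orientation characters. The relations involving $\Up$ require automorphisms of free pro-$p$ groups, which are built by two successive approximation arguments modelled on \cite{Wilkes}. The relations are then shown to be sufficient by a rewriting procedure adapted from \cite{Kock}.

The proof given here uses none of these steps. To compare two connected cobordisms, we count their homomorphisms to each finite $p$-group $\Gamma$, with prescribed conjugacy classes on the boundary. Equal counts force an isomorphism. The count is a sum over those irreducible characters of $\Gamma$ that are fixed by a subgroup of $\Up$, and each relation we need is a visible symmetry of this sum. Abelianization shows that there are no further isomorphisms, so no rewriting is needed.

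From the theory of duality groups we keep only the statement of the Demushkin--Wilkes classification. It is already part of the definition of a cobordism in \cite{BG}, and we use it only to write the morphisms down. It does not say which boundary parametrizations are isomorphic or what a gluing produces; both are worked out below. No result of \cite{BG} is used.

The case of our count with empty boundary is Yamagishi's formula, which \cite{BG} recovers from a Dijkgraaf--Witten theory.

\begin{Cor}[Yamagishi \cite{Yama}]\label{Cor:Intro}
Let $[K:\mathbb{Q}_p]=n$, and suppose that $K$ contains $\mu_{p^r}$ but not $\mu_{p^{r+1}}$, where $r\geq1$. For every finite $p$-group $\Gamma$,
\[
|\Hom(G_K,\Gamma)|=|\Gamma|^{n+1}\sum_{\chi}\chi(1)^{-n},
\]
where $\chi$ runs over the irreducible characters of $\Gamma$ with values in $\mathbb{Q}(\mu_{p^r})$.
\end{Cor}

The individual tools are classical. Recognizing an object by counting homomorphisms goes back to Lov\'asz \cite{Lovasz}; for profinite groups see Funar \cite{Funar} and Reggio \cite{Reggio}. Our Lemma \ref{Lem:Count} is a variant, with several marked conjugacy classes, of a theorem of Hanany, Meiri and Puder \cite[Theorem 2.2]{HMP}, and its proof is close to theirs. The character computation is that of Frobenius, as used by Mednykh \cite{Mednykh} and Yamagishi \cite{Yama}. The automorphisms that it yields for a pair of pants are familiar from Ihara \cite{Ihara}. Describing a theory by multilinear forms and their contractions is standard, as in \cite{KM}. Our contribution is to use the count to establish the structure of $\Cob_p^2$.

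\subsection*{Outline of the paper}
Section \ref{sect:prelim} recalls the presentations of duality pairs and proves the counting lemma. Section \ref{sect:Defs} contains the definitions and the precise form of Theorem \ref{Thm:Intro}. In Section \ref{sect:Structure} we classify and compose cobordisms, and in Section \ref{sect:Equiv} we deduce the theorem.

\subsection*{Notation and conventions}
Throughout, $p$ is an odd prime. Presentations and free products are pro-$p$, homomorphisms of pro-$p$ groups are continuous, and $[x,y]=x^{-1}y^{-1}xy$. We write $\Proj(R)$ for the symmetric monoidal category of finitely generated projective $R$-modules.

For $1\leq r\leq\infty$ put $U_r=1+p^r\Zp$, with $p^\infty=0$; thus $U_1=\Up$. The \emph{level} of $\gamma\in\Up$ is the largest $r$ with $\gamma\in U_r$. The level of a tuple is the least level of its entries, and is $\infty$ for the empty tuple. Since $p$ is odd, the entries of a tuple of level $r$ generate $U_r$ topologically.

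\section{Preliminaries on duality pairs and marked groups}\label{sect:prelim}

\subsection{Standard presentations}
For $g,b\geq0$ and $1\leq r\leq\infty$, a \emph{standard presentation} is one of the form
\begin{equation}\label{eqn:standard}
\langle\, x_1,y_1,\dots,x_g,y_g,s_1,\dots,s_b \mid x_1^{p^r}[x_1,y_1]\cdots[x_g,y_g]\,s_1\cdots s_b\,\rangle ,
\end{equation}
where the factor $x_1^{p^r}$ is absent if $g=0$.

\begin{Thm}[Demushkin, Wilkes; see {\cite{Labute}} and {\cite[Section 2 and Theorem 3.3]{Wilkes}}]\label{Thm:DW}
A pro-$p$ group $G$ with closed subgroups $S_1,\dots,S_b$ is a $\PD^2$ pair (a $\PD^2$ group if $b=0$) if and only if $G$ has a standard presentation with $2g+b\geq2$ in which each $S_j$ is conjugate to $\langle s_j\rangle$.
\end{Thm}

The remaining cases $(g,b)=(0,0)$ and $(0,1)$ give the trivial group. They are the sphere and the disc, which \cite{BG} adds to the list of surfaces.

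\begin{Def}
A \emph{marked group} is a finitely generated pro-$p$ group $G$ with a finite labelled family of elements $c_1,\dots,c_b$, called its marks. An isomorphism of marked groups is a group isomorphism taking each mark to a conjugate of the mark with the same label.

For $\gamma\in\Up^{\,g}$ and $\alpha\in(\Zp^\times)^b$, let $M(\gamma;\alpha)$ be the group
\[
\Big\langle\, x_1,y_1,\dots,x_g,y_g,s_1,\dots,s_b \ \Big|\ \prod_{i=1}^g\big(x_i^{\gamma_i}y_ix_i^{-1}y_i^{-1}\big)\prod_{j=1}^b s_j\,\Big\rangle
\]
with the marks $s_1^{\alpha_1},\dots,s_b^{\alpha_b}$. We call the $\alpha_j$ its \emph{exponents}.
\end{Def}

Replacing each $x_i$ and $y_i$ by its inverse turns \eqref{eqn:standard} into this presentation with $\gamma=(1-p^r,1,\dots,1)$.

The order of the $g+b$ factors of the relator does not matter. Indeed, adjacent factors satisfy $vw=w(w^{-1}vw)$, and conjugating the letters of $v$ by $w$ is a change of free basis that moves the marks only by conjugation.

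\subsection{Gluing marked groups}\label{subsect:gluing}
Let $c,d$ be two of the marks in a finite family of marked groups. They are \emph{glued} as follows.
\begin{itemize}
\item If they lie in different members $G,G'$, replace these members by the quotient of $G*G'$ by the relation $cd=1$.
\item If they lie in the same member $G$, replace it by the quotient of $G*\langle t\rangle$ by the relation $c\,tdt^{-1}=1$.
\end{itemize}
In both cases $c$ and $d$ cease to be marks, and the other marks are replaced by their images. Gluing several disjoint pairs in succession gives the usual presentation of the fundamental group of each component of the resulting graph of groups. Up to isomorphism, the result therefore depends neither on the order of the gluings nor on the choice of marks within their conjugacy classes. We will not need to know whether the pieces embed in the result.

\subsection{Counting homomorphisms}
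Let $X=(G;c_1,\dots,c_b)$ be a marked group. Given a finite $p$-group $\Gamma$ and a tuple $D=(D_1,\dots,D_b)$ of conjugation-invariant subsets of $\Gamma$, let $N(X;\Gamma,D)$ be the number of homomorphisms $f:G\to\Gamma$ with $f(c_j)\in D_j$ for all $j$. It is finite because $G$ is finitely generated.

\begin{Lem}\label{Lem:Count}
Let $X=(G;c_1,\dots,c_b)$ and $X'=(G';c_1',\dots,c_b')$ be marked groups. If $N(X;\Gamma,D)=N(X';\Gamma,D)$ for every finite $p$-group $\Gamma$ and every tuple $D$ of conjugacy classes, then $X\cong X'$.
\end{Lem}

\begin{proof}
By summation, the equality holds for all tuples of invariant subsets. Let $E(X;\Gamma,D)$ count only the surjective homomorphisms. Sorting by the image gives
\[
N(X;\Gamma,D)=\sum_{\Lambda\leq\Gamma}E\big(X;\Lambda,(D_j\cap\Lambda)_j\big),
\]
so $E(X;\Gamma,D)=E(X';\Gamma,D)$ by induction on $|\Gamma|$.

For an open normal subgroup $L$ of $G'$, consider the finite set of surjections $G\to G'/L$ taking each $c_j$ to a conjugate of $c_j'L$. It is nonempty, because the corresponding count for $X'$ includes the quotient map. These sets form an inverse system, whose limit is therefore nonempty. An element of the limit is a homomorphism $f:G\to G'$. By compactness, $f$ is surjective and each $f(c_j)$ is conjugate to $c_j'$.

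By symmetry there is a surjection $f':G'\to G$. A surjective endomorphism of a finitely generated profinite group is injective \cite[Proposition 2.5.2]{RZ}. Hence $f'f$ is injective, and $f$ is an isomorphism.
\end{proof}

\section{Pro-\texorpdfstring{$p$}{p} field theories}\label{sect:Defs}
This section recalls the definitions of \cite[Section 3]{BG} in the language of marked groups.

\subsection{The cobordism category}
A \emph{circle} is a pro-$p$ group isomorphic to $\Zp$, oriented by a generator of its quotient of order $p$. Every circle is isomorphic to $\Zp$ oriented by $1$, and the automorphism group of this circle is $\Up$. We may thus take the objects of $\Cob_p^2$ to be the integers $n\geq0$, with $n$ standing for $n$ copies of $\Zp$.

\begin{Def}\label{Def:Cob}
A \emph{connected cobordism} is a pro-$p$ group $G$ with incoming homomorphisms $\sigma_1,\dots,\sigma_n:\Zp\to G$ and outgoing homomorphisms $\tau_1,\dots,\tau_u:\Zp\to G$, subject to the following condition. In some standard presentation of $G$ with $b=n+u$, the marks
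\[
\sigma_1(1),\dots,\sigma_n(1),\ \tau_1(1)^{-1},\dots,\tau_u(1)^{-1}
\]
are conjugate to $s_1^{\alpha_1},\dots,s_b^{\alpha_b}$ respectively, with all $\alpha_j\in\Up$. Isomorphisms of connected cobordisms are those of the marked groups.

A morphism $n\to u$ of $\Cob_p^2$ is an isomorphism class of finite families of connected cobordisms, among which the $n$ incoming and $u$ outgoing circles are distributed. To compose two morphisms, glue the two marks belonging to each middle circle. The tensor product is disjoint union, and the symmetry permutes the circles.
\end{Def}

By Theorem \ref{Thm:DW}, the underlying pairs are exactly the $\PD^2$ pairs, the disc and the sphere. The condition $\alpha_j\in\Up$ is orientation compatibility mod $p$. The inverse on outgoing marks is the usual sign convention. It is left implicit in \cite{BG}, and is the one obeyed by the cylinder and the pairs of pants listed there. We check in Subsection \ref{subsect:Comp} that a composite of cobordisms is a cobordism.

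\begin{Def}
The groupoid $\TQFT_p^2(R)$ consists of the symmetric monoidal functors $Z:\Cob_p^2\to\Proj(R)$ and their monoidal natural isomorphisms.
\end{Def}

\begin{Rem}\label{Rem:Axioms}
In \cite[Definition 3.4]{BG} a theory is also described by axioms T1--T7. There, one assigns modules to families of circles, maps $f_\#$ to their isomorphisms, and maps $\zeta(W)$ to surfaces $W$ whose boundary groups, taken up to conjugacy, are not parametrized. To pass to a functor, regard $\sigma$ and $\tau$ as isomorphisms onto the boundary of $W$ and put
\[
Z(W,\sigma,\tau)=\tau_\#^{-1}\,\zeta(W)\,\sigma_\#.
\]
Functoriality of $f_\#$ (T3) and naturality of $\zeta$ (T4) make this depend only on the isomorphism class. The cylinder and gluing axioms (T6, T7) say that $Z$ preserves identities and composition. The axioms for disjoint unions (T1, T2, T5) say that it is symmetric monoidal. Conversely, $Z$ gives $\zeta$ by taking $\sigma,\tau$ to be identities, and gives $f_\#$ by evaluation on mapping cylinders. These constructions are mutually inverse and match isomorphisms of theories.
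\end{Rem}

When $M(\gamma;\alpha)$ is viewed as a cobordism, we put a bar between the incoming and the outgoing exponents. The \emph{elementary cobordisms} are the pairs of pants, the discs and the twisted cylinders:
\begin{gather*}
P_{2,1}=M(\emptyset;1,1\mid1),\qquad P_{1,2}=M(\emptyset;1\mid1,1),\\
C_{0,1}=M(\emptyset;\ \mid1),\qquad C_{1,0}=M(\emptyset;1\mid\ ),\qquad C^\lambda=M(\emptyset;\lambda\mid1)\quad(\lambda\in\Up).
\end{gather*}
Here $C^\lambda$ is the mapping cylinder of multiplication by $\lambda$, and $C^1=\id$.

\subsection{Extended Frobenius algebras}
A \emph{Frobenius algebra} over $R$ is a projective $R$-module $V$ with a commutative algebra structure $(m,\iota)$ and a cocommutative coalgebra structure $(\Delta,\epsilon)$, such that
\[
(m\otimes\id)(\id\otimes\Delta)=\Delta m=(\id\otimes m)(\Delta\otimes\id).
\]
Write the symmetric tensor $\Delta(1)$ as $\sum_k e_k\otimes e^k$. Then $\Delta(v)=\sum_k ve_k\otimes e^k$, and applying the counit gives
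\begin{equation}\label{eqn:dual}
v=\sum_k\epsilon(ve_k)\,e^k .
\end{equation}
Hence $V$ is finitely generated and $\langle v,w\rangle=\epsilon(vw)$ is a perfect pairing. We extend it factorwise to $V^{\otimes n}$. Note also that $m\Delta$ is multiplication by $h=\sum_ke_ke^k$.

\begin{Def}
A \emph{$\Up$-extended Frobenius algebra} is a Frobenius algebra $V$ with an action $\lambda\mapsto\phi_\lambda$ of $\Up$ by linear automorphisms preserving $\iota,\epsilon,\Delta,m$, such that the elements
\[
\kappa(\gamma)=\sum_k\phi_\gamma(e_k)\,e^k\qquad(\gamma\in\Up)
\]
satisfy the following axioms, numbered as in \cite{BG}.
\begin{enumerate}
\item[F10.] $\kappa(\gamma)$ depends only on the level $r$ of $\gamma$. It is denoted $\kappa_r$.
\item[F11.] $\kappa_r\kappa_{r'}=h\,\kappa_{\min(r,r')}$.
\item[F12.] $\phi_\lambda(\kappa_rv)=\kappa_rv$ for all $\lambda\in U_r$ and $v\in V$.
\end{enumerate}
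With the equivariant isomorphisms of Frobenius algebras, these form a groupoid $\Frob_p(R)$.
\end{Def}

Allowing the level $\infty$ in these axioms adds no condition, since $\kappa_\infty=\kappa(1)=h$ and $U_\infty=\{1\}$. We can now state Theorem \ref{Thm:Intro} precisely.

\begin{Thm}\label{Thm:Main}
For $Z\in\TQFT_p^2(R)$, the module $V=Z(1)$ with the operations
\[
m=Z(P_{2,1}),\quad \Delta=Z(P_{1,2}),\quad \iota=Z(C_{0,1}),\quad \epsilon=Z(C_{1,0}),\quad \phi_\lambda=Z(C^\lambda)
\]
is a $\Up$-extended Frobenius algebra. The resulting functor $\TQFT_p^2(R)\to\Frob_p(R)$ is an equivalence.
\end{Thm}

\section{Structure of \texorpdfstring{$\Cob_p^2$}{the cobordism category}}\label{sect:Structure}

\subsection{Connected cobordisms}

\begin{Prop}\label{Prop:Classify}
Two marked groups $M(\gamma;\alpha)$ and $M(\gamma';\alpha')$ with $b$ marks are isomorphic if and only if both of the following hold:
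\begin{enumerate}
\item $\gamma$ and $\gamma'$ have the same length $g$ and the same level $r$;
\item there is $\lambda\in\Zp^\times$ with $\alpha_j'\equiv\lambda\alpha_j\pmod{p^r}$ for all $j$.
\end{enumerate}
\end{Prop}

\begin{proof}
For sufficiency we apply Lemma \ref{Lem:Count}. Let $\Gamma$ be a finite $p$-group, and let $\Irr(\Gamma)$ be its set of irreducible complex characters. For $\lambda\in\Zp^\times$, the function $\chi^\lambda(z)=\chi(z^\lambda)$ is a Galois conjugate of $\chi$. This defines a continuous action of $\Zp^\times$ on $\Irr(\Gamma)$ that preserves degrees.

Given conjugacy classes $D_1,\dots,D_b$, the number $N(M(\gamma;\alpha);\Gamma,D)$ is the coefficient of the identity in the product of the central elements
\[
A_i=\sum_{x,y\in\Gamma}x^{\gamma_i}yx^{-1}y^{-1}\quad(1\leq i\leq g),\qquad
B_j=\sum_{z\in D_j}z^{1/\alpha_j}\quad(1\leq j\leq b)
\]
of $\mathbb{C}\Gamma$. By Schur's lemma, a central element $a$ acts on the representation with character $\chi$ by the scalar $a_\chi=\chi(a)/\chi(1)$. Taking traces in the regular representation shows that the coefficient of the identity in $a$ is $|\Gamma|^{-1}\sum_\chi\chi(1)^2a_\chi$.

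We have $(B_j)_\chi=|D_j|\,\chi^{1/\alpha_j}(D_j)/\chi(1)$. The central element $\sum_yyx^{-1}y^{-1}$ acts by $|\Gamma|\chi(x^{-1})/\chi(1)$, so orthogonality of characters gives
\[
(A_i)_\chi=\frac{|\Gamma|}{\chi(1)^2}\sum_{x\in\Gamma}\chi(x^{\gamma_i})\chi(x^{-1})=
\begin{cases}|\Gamma|^2/\chi(1)^2&\text{if }\chi^{\gamma_i}=\chi,\\ 0&\text{otherwise.}\end{cases}
\]
A character is fixed by all the $\gamma_i$ exactly when it is fixed by $U_r$. Therefore
\begin{equation}\label{eqn:count}
N(M(\gamma;\alpha);\Gamma,D)=|\Gamma|^{2g-1}\sum_{\chi\in\Irr(\Gamma)^{U_r}}\chi(1)^{2-2g-b}\prod_{j=1}^b|D_j|\,\chi^{1/\alpha_j}(D_j).
\end{equation}
The right side depends on $\gamma$ only through $g$ and $r$. Multiplying one $\alpha_j$ by an element of $U_r$ changes no term. Multiplying all the $\alpha_j$ by $\lambda$ permutes the terms, by $\chi\mapsto\chi^{1/\lambda}$. Thus (1) and (2) give equal counts, and hence an isomorphism.

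For necessity, consider the abelianization $H$ of $M(\gamma;\alpha)$. It is the $\Zp$-module on the $x_i,y_i,s_j$ with the single relation
\[
\sum_i(\gamma_i-1)x_i+\sum_js_j=0.
\]
Its quotient by the marks is zero if $g=0$, and is $\Zp^{2g-1}\oplus\Zp/p^r\Zp$ otherwise. This determines $g$ and $r$. In $H/p^rH$ the relation becomes $\sum_js_j=0$. The $(\Zp/p^r\Zp)$-linear relations among the marks $\alpha_js_j$ in $H/p^rH$ are therefore exactly the multiples of $(\alpha_1^{-1},\dots,\alpha_b^{-1})$. This determines $\alpha$ modulo $p^r$, up to a common unit.
\end{proof}

In particular, we may multiply all the exponents by one unit without changing the isomorphism class. We call this \emph{rescaling}.

\begin{proof}[Proof of Corollary \ref{Cor:Intro}]
The maximal pro-$p$ quotient of $G_K$ has the presentation \eqref{eqn:standard} with $2g=n+2$ and $b=0$ \cite{Labute}. Apply \eqref{eqn:count}, noting that $\mathbb{Q}(\mu_{p^r})$ is the fixed field of $U_r$ in $\mathbb{Q}(\mu_{p^\infty})$.
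\end{proof}

\subsection{Composition}\label{subsect:Comp}
In the next lemma, $\beta,\beta'\in\Zp^\times$ and commas denote concatenation of tuples.

\begin{Lem}\label{Lem:Glue}\leavevmode
\begin{enumerate}
\item Gluing the last marks of $M(\gamma;\alpha,\beta)$ and $M(\gamma';\alpha',\beta)$ gives $M(\gamma,\gamma';\alpha,\alpha')$.
\item If $\beta'/\beta\in\Up$, then gluing the last two marks of $M(\gamma;\alpha,\beta,\beta')$ gives $M(\gamma,\beta'/\beta;\alpha)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Write the relators as $ws$ and $w's'$. Since $\beta$ is a unit, the new relation $s^\beta(s')^\beta=1$ is equivalent to $ss'=1$. Eliminating $s$ and $s'$ leaves the single relator $w'w$, whose factors we may reorder.

(2) Write the relator as $wss'$. The new relation is $s^\beta t(s')^{\beta'}t^{-1}=1$. Replace the generators $s,t$ by $x=s^{\beta/\beta'}$ and $y=t^{-1}$. The new relation then reads $s'=yx^{-1}y^{-1}$, and eliminating $s'$ leaves the relator $w\,x^{\beta'/\beta}yx^{-1}y^{-1}$.
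\end{proof}

The equality of the two exponents in (1) can always be arranged by rescaling one piece. So the lemma computes every composite of cobordisms, one circle at a time, and each component of the result is some $M(\gamma;\alpha)$ with exponents in $\Up$. By Proposition \ref{Prop:Classify}, a nonempty $\gamma$ of level $r$ can be replaced by $(1-p^r,1,\dots,1)$. Hence every such $M(\gamma;\alpha)$ is a cobordism in the sense of Definition \ref{Def:Cob}.

\subsection{Generators and relations}

\begin{Prop}\label{Prop:GenRel}
The elementary cobordisms generate $\Cob_p^2$ as a symmetric monoidal category, and they satisfy the axioms of a $\Up$-extended Frobenius algebra.
\end{Prop}

\begin{proof}
Lemma \ref{Lem:Glue} gives three rules.
\begin{enumerate}
\item[(a)] If pieces with all exponents $1$ are glued along a tree, their tuples $\gamma$ are concatenated and all exponents remain $1$.
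\item[(b)] Attaching $C^\lambda$ to an incoming circle multiplies its exponent by $\lambda$, and attaching it to an outgoing circle divides its exponent by $\lambda$. To see this, rescale $C^\lambda$ before gluing.
\item[(c)] For $\delta\in\Up$, the cobordism $K_\delta=P_{2,1}\circ(C^\delta\sqcup\id)\circ P_{1,2}\circ C_{0,1}$, which represents $\kappa(\delta)$, is $M(\delta;\ \mid1)$. Indeed, by (a) and (b) it is $M(\emptyset;\delta,1\mid1)\circ M(\emptyset;\ \mid1,1)$. Apply part (1) of the lemma to the second middle circle, and then part (2) to the first.
\end{enumerate}

To build $M(\gamma;\alpha_1,\dots,\alpha_n\mid\beta_1,\dots,\beta_u)$, use copies of $P_{2,1}$ to merge the outputs of $C_{0,1},K_{\gamma_1},\dots,K_{\gamma_g}$ and $n$ cylinders into one circle. Split this circle into $u+1$ circles with copies of $P_{1,2}$, and close one of them with $C_{1,0}$. Finally, adjust the exponents by (b). Every cobordism is a disjoint union of connected ones, composed with permutations. This proves generation.

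By (a), the two sides of each axiom of a Frobenius algebra are both $M(\emptyset;1,\dots,1\mid1,\dots,1)$. By (b), $C^\lambda\circ C^\mu=C^{\lambda\mu}$. If $W:n\to u$ is a pair of pants or a disc, then (b) and rescaling give
\[
W\circ(C^\lambda)^{\sqcup n}=M(\emptyset;\lambda,\dots,\lambda\mid1,\dots,1)=(C^\lambda)^{\sqcup u}\circ W,
\]
so the action preserves the four operations.

Now let $\delta\in\Up$ have level $r$. By the three rules, the remaining axioms read
\begin{align*}
\text{F10:}&\quad M(\delta;\ \mid1)\cong M(\delta';\ \mid1)&&\text{for $\delta'$ of level $r$},\\
\text{F11:}&\quad M(\delta,\delta';\ \mid1)\cong M(1,\delta;\ \mid1)&&\text{for }\delta'\in U_r,\\
\text{F12:}&\quad M(\delta;1\mid\lambda^{-1})\cong M(\delta;1\mid1)&&\text{for }\lambda\in U_r.
\end{align*}
All three are instances of Proposition \ref{Prop:Classify}.
\end{proof}

\section{Equivalence of categories}\label{sect:Equiv}

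\begin{proof}[Proof of Theorem \ref{Thm:Main}]
By Proposition \ref{Prop:GenRel}, $Z(1)$ is a $\Up$-extended Frobenius algebra. A monoidal natural isomorphism $Z\to Z'$ consists of the tensor powers of one linear isomorphism $\eta:Z(1)\to Z'(1)$. These powers are natural for all cobordisms if and only if they are natural for the elementary ones, that is, if and only if $\eta$ is an isomorphism in $\Frob_p(R)$. So the functor is fully faithful. It remains to construct a theory from a given $V\in\Frob_p(R)$.

\medskip\noindent\emph{The formula.}
To $M(\gamma;\alpha)$, with exponents in $\Up$, attach the multilinear form
\begin{equation}\label{eqn:form}
\omega(v_1,\dots,v_b)=\epsilon\Big(\theta\prod_{j=1}^b\phi_{\alpha_j}(v_j)\Big),\qquad \theta=\prod_{i=1}^g\kappa(\gamma_i).
\end{equation}
Let $r$ be the level of $\gamma$. If $g=0$ then $\theta=1$, and otherwise $\theta=h^{g-1}\kappa_r$ by F10 and F11. Thus $\omega$ depends on $\gamma$ only through $g$ and $r$.

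Since $\phi_\lambda\otimes\phi_\lambda$ fixes $\Delta(1)$ and $\Up$ is abelian, every $\phi_\lambda$ fixes each $\kappa(\gamma_i)$, and hence fixes $\theta$. Applying $\phi_\lambda$ to the argument of $\epsilon$ shows that rescaling does not change $\omega$. For $\lambda\in U_r$ we also have
\[
\theta\,\phi_\lambda(v)=\phi_\lambda(\theta v)=\theta v,
\]
by F12 if $g\geq1$, and because $\lambda=1$ if $g=0$. So $\omega$ depends on each $\alpha_j$ only modulo $p^r$. By Proposition \ref{Prop:Classify}, in which $\lambda$ can be taken in $\Up$ when all the exponents lie there, $\omega$ depends only on the isomorphism class of the marked group. For a family $W$ of such marked groups, let $\omega_W$ be the product of the forms of its members.

\medskip\noindent\emph{Gluing is contraction.}
We claim that gluing two marks of $W$ has the effect of inserting $\sum_ke_k\otimes e^k$ into the two corresponding arguments of $\omega_W$. After rescaling, we are in one of the two cases of Lemma \ref{Lem:Glue}. For each piece involved, write $a$ or $a'$ for the product of the factors in \eqref{eqn:form} other than those of the glued marks. In case (1), the invariance of $\Delta(1)$ and \eqref{eqn:dual} give
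\[
\sum_k\epsilon\big(a\,\phi_\beta(e_k)\big)\,\epsilon\big(a'\phi_\beta(e^k)\big)=\sum_k\epsilon(ae_k)\,\epsilon(a'e^k)=\epsilon(aa').
\]
In case (2), the invariance and symmetry of $\Delta(1)$ give
\[
\sum_k\epsilon\big(a\,\phi_\beta(e_k)\,\phi_{\beta'}(e^k)\big)=\sum_k\epsilon\big(a\,e_k\,\phi_{\beta'/\beta}(e^k)\big)=\epsilon\big(a\,\kappa(\beta'/\beta)\big).
\]
These are the forms of the two glued groups in Lemma \ref{Lem:Glue}, as claimed.

\medskip\noindent\emph{The functor.}
Put $Z(n)=V^{\otimes n}$. For a cobordism $W:n\to u$, define $Z(W)$ through the perfect pairing by
\[
\langle Z(W)v,w\rangle=\omega_W(v\otimes w)\qquad(v\in V^{\otimes n},\ w\in V^{\otimes u}).
\]
By \eqref{eqn:dual}, $\langle Z(W')Z(W)v,w\rangle$ is obtained from the product of $\omega_W$ and $\omega_{W'}$ by inserting $\sum_ke_k\otimes e^k$ at every middle circle. The claim therefore gives $Z(W')Z(W)=Z(W'\circ W)$. Disjoint unions go to tensor products by construction. The cylinder has the form $\epsilon(vw)$, so $Z$ preserves identities and permutations. Thus $Z$ is a symmetric monoidal functor.

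The discs, the pairs of pants and $C^\lambda$ have the forms $\epsilon(v_1)$, $\epsilon(v_1v_2v_3)$ and $\epsilon(\phi_\lambda(v_1)v_2)$, respectively. Since $\langle\Delta(v_1),v_2\otimes v_3\rangle=\epsilon(v_1v_2v_3)$ by \eqref{eqn:dual}, $Z$ sends the elementary cobordisms to the given $\iota,\epsilon,m,\Delta,\phi_\lambda$. So the algebra of $Z$ is $V$, and the functor of the theorem is essentially surjective.
\end{proof}

\begin{Rem}
The introduction of \cite{BG} speaks of $\Aut(\Zp)$-extended algebras, while the definition and the precise theorem there use $\Up$. The larger group appears if one leaves the circles unoriented in Remark \ref{Rem:Axioms} and imposes the gluing axiom only for gluings that are compatible mod $p$. The same proof shows that such theories are equivalent to Frobenius algebras with an action of $\Zp^\times$ by automorphisms whose restriction to $\Up$ satisfies F10--F12.

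Indeed, the exponents and the parameter of $C^\lambda$ now range over $\Zp^\times$, as Proposition \ref{Prop:Classify} and Lemma \ref{Lem:Glue} already allow. A composition is compatible when the pieces can be rescaled so that the two exponents on each middle circle agree mod $p$. The further rescalings needed for Lemma \ref{Lem:Glue}(1) then lie in $\Up$, so these congruences persist and supply the hypothesis of Lemma \ref{Lem:Glue}(2). Every gluing used in Proposition \ref{Prop:GenRel} is compatible, because it is either along a tree or inside some $K_\delta$ with $\delta\in\Up$. The argument of this section is otherwise unchanged.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Abrams} L. Abrams, \emph{Two-dimensional topological quantum field theories and Frobenius algebras}, J. Knot Theory Ramifications 5 (1996), 569--587.

\bibitem{Atiyah} M. Atiyah, \emph{Topological quantum field theories}, Publ. Math. IH\'ES 68 (1988), 175--186.

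\bibitem{BG} O. Ben-Bassat and N. Gropper, \emph{Arithmetic field theory via pro-$p$ duality groups}, arXiv:2504.19078 (2025).

\bibitem{Funar} L. Funar, \emph{Torus bundles not distinguished by TQFT invariants}, Geom. Topol. 17 (2013), 2289--2344.

\bibitem{Gropper} N. Gropper, \emph{Surfaces and $p$-adic fields I: Dehn twists}, arXiv:2303.04309 (2023).

\bibitem{HMP} L. Hanany, C. Meiri and D. Puder, \emph{Some orbits of free words that are determined by measures on finite groups}, J. Algebra 555 (2020); arXiv:1908.03801.

\bibitem{Ihara} Y. Ihara, \emph{Profinite braid groups, Galois representations and complex multiplications}, Ann. of Math. 123 (1986), 43--106.

\bibitem{Kim} M. Kim, \emph{Arithmetic Chern--Simons theory I}, arXiv:1510.05818 (2015).

\bibitem{Kock} J. Kock, \emph{Frobenius algebras and 2D topological quantum field theories}, Cambridge University Press, 2004.

\bibitem{KM} M. Kontsevich and Yu. Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994), 525--562.

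\bibitem{Labute} J. Labute, \emph{Classification of Demushkin groups}, Canad. J. Math. 19 (1967), 106--132.

\bibitem{Lovasz} L. Lov\'asz, \emph{Operations with structures}, Acta Math. Acad. Sci. Hungar. 18 (1967), 321--328.

\bibitem{Mednykh} A. D. Mednykh, \emph{Determination of the number of nonequivalent coverings over a compact Riemann surface}, Dokl. Akad. Nauk SSSR 239 (1978), 269--271.

\bibitem{Reggio} L. Reggio, \emph{Polyadic sets and homomorphism counting}, arXiv:2110.11061 (2021).

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem{TT} V. Turaev and P. Turner, \emph{Unoriented topological quantum field theory and link homology}, Algebr. Geom. Topol. 6 (2006), 1069--1093.

\bibitem{WilkesRel} G. Wilkes, \emph{Relative cohomology theory for profinite groups}, J. Pure Appl. Algebra 223 (2019).

\bibitem{Wilkes} G. Wilkes, \emph{Classification of pro-$p$ $\PD^2$ pairs and the pro-$p$ curve complex}, Groups Geom. Dyn. 14 (2020); arXiv:1711.02953.

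\bibitem{Yama} M. Yamagishi, \emph{On the number of Galois $p$-extensions of a local field}, Proc. Amer. Math. Soc. 123 (1995), 2373--2380.

\end{thebibliography}
\end{document}
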